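\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Uqp}{U_{q,p}(\widehat{sl_2})}
\newcommand{\Uq}{U_{q}(\widehat{sl_2})}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}

\title{The Free Field Realization of $\Uqp$\\ from a Fusion Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Konno's free field realization of the
elliptic algebra $\Uqp$ at arbitrary level $k$. The four exponentials in the
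$q$-parafermion currents are shifts of two exponentials and of their inverses.
As a result, one formula gives all the contractions between the currents $E$
and $F$, and each term of $E$ fuses with a term of $F$ into a Cartan current.
The two quadratic relations then follow from the relations of the Cartan
current, without computing $E(z)E(w)$ or $F(z)F(w)$. Neither the $q$-Wakimoto
representation of $\Uq$ nor the $q$-parafermion relations are assumed.
\end{abstract}

\section{Introduction}

Free field realizations reduce the correlation functions of solvable lattice
models to traces over Fock spaces. For the Andrews--Baxter--Forrester model such
a realization was found by Lukyanov and Pugai \cite{LP}. In order to extend it
to the $k$-fusion RSOS model, Konno \cite{Konno} introduced the elliptic algebra
$\Uqp$ and realized it at level $k$ by three bosons
\cite[Theorem 4.1]{Konno}. This is the main theorem of \cite{Konno}, on which
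its vertex operators and screening operators are built, and it is the subject of
the present paper.

Two ways to this theorem are known. The first is the direct calculation
indicated in \cite{Konno}. The Cartan current $K$ is one exponential of bosons,
and each of $E$ and $F$ is a difference of two, so there are twenty-five ordered
products to consider. Those among the terms of $E$ and $F$ have to be assembled
from the contractions of several factors; see \cite[Sec.~4]{DF} for a table of
some of them.

The second way passes through the quantum affine algebra. Jimbo, Konno, Odake
and Shiraishi \cite{JKOS} obtained the currents of $\Uqp$ by dressing the
Drinfeld currents of $\Uq$ and adjoining a pair of zero modes (see also
\cite{CD}). Farghly, Konno and Oshima \cite{FKO} reduced the construction of
level $k$ modules to that of modules over a quantum $Z$-algebra. These results
are more general than ours. To yield a free field realization, however, they
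need as input the $q$-Wakimoto representation of Matsuo \cite{Matsuo} or
Shiraishi \cite{Shiraishi}, or its parafermion part. That representation rests
in turn on a direct check of the Drinfeld relations, as it still does in the
recent treatment by chiral cluster seeds \cite{BBF}.

We use neither the dressing nor the $q$-Wakimoto representation. The idea is
this. {\it If $E$ and $F$ commute away from the poles, and their normal ordered
product at a pole is a Cartan current $H$, then $E$ is exchanged with $E$
exactly as $H$ is, and $F$ is exchanged with $F$ exactly as $H$ is.} Since $H$
involves only one of the three bosons, the parafermions drop out of the
quadratic relations. The proof has two parts.
\begin{enumerate}
\item We write the four parafermion exponentials in terms of two fields
$b_\pm$. Their cancellation at the poles becomes evident, and the eight
contractions between $E$ and $F$ become a single formula.
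\item We apply the principle above to each term of $E$ and $F$. This replaces
the eight contractions of $E$ with $E$ and of $F$ with $F$.
\end{enumerate}
The fusion identity itself (Lemma \ref{lem:fusion}) is not new. It is implicit
in any evaluation of $[E,F]$, and its bosonic part is written out in
\cite[Sec.~3.2]{FKO}. The multiplicativity of contractions is standard, and
linear changes of oscillators were used in \cite{Bou} to compare bosonizations
of $\Uq$. What we add is the normal form of Lemma \ref{lem:b} and the use of
fusion to deduce the quadratic relations. We have not found these in the
literature.

Section 2 recalls the algebra. Section 3 states the theorem and fixes the rules
for contractions. The proof occupies Section 4 and is discussed in Section 5.
The Appendix, which the proof does not need, gives the quadratic relations as
identities of formal series.

\section{The Elliptic Algebra $\Uqp$}

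\subsection{Definition}
Fix $q\in\C$ with $0<|q|<1$, and a value of $\log q$. Variables carry a choice
of logarithm, with $\log(q^az)=\log z+a\log q$. Let $r>0$ and $k\in\C$, and put
\[
r^*=r-k,\qquad p=q^{2r},\qquad p^*=q^{2r^*},\qquad
[a]=\frac{q^a-q^{-a}}{q-q^{-1}}.
\]
We assume only that $|p^*|<1$ and that $[km]\ne0$ for all integers $m>0$.
Without this the formulae of \cite{Konno} are not defined. For real $k$ it
means $k\ne0$ and $k<r$. We use the notation
\begin{gather*}
(x;t_1,\dots,t_l)_\infty=\prod_{n_1,\dots,n_l\ge0}(1-xt_1^{n_1}\cdots t_l^{n_l}),
\qquad \Theta_t(x)=(x;t)_\infty(t/x;t)_\infty(t;t)_\infty,\\
\xi(x;p)=\frac{(q^2x;p,q^4)_\infty(pq^2x;p,q^4)_\infty}
{(q^4x;p,q^4)_\infty(px;p,q^4)_\infty},\qquad \delta(x)=\sum_{n\in\Z}x^n .
\end{gather*}
Throughout, $x=w/z$, and $\e,\s,\tau$ are signs, identified with $\pm1$. For
$s=r,r^*$ set
\[
\rho_s(z,w)=\Bigl(\frac zw\Bigr)^{\frac1s}
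\frac{\Theta_{q^{2s}}(q^{s-1}x)}{\Theta_{q^{2s}}(q^{s+1}x)},\qquad
R_s(z,w)=q^2\Bigl(\frac zw\Bigr)^{\frac2s}
\frac{\Theta_{q^{2s}}(q^{-2}x)}{\Theta_{q^{2s}}(q^{2}x)}.
\]
We write $K(z)$ for the current called $k(z)$ in \cite{Konno}.

\begin{dfn}[{\cite[Definition 3.1]{Konno}}]\label{dfn}
At level $c=k$, the algebra $\Uqp$ has generating currents $K(z),E(z),F(z)$ and
relations
\begin{align}
K(z)K(w)&=\Bigl(\frac zw\Bigr)^{\frac k{2rr^*}}
\frac{\xi(x;p)\,\xi(x^{-1};p^*)}{\xi(x;p^*)\,\xi(x^{-1};p)}\,K(w)K(z),
\label{KK}\\
K(z)E(w)&=\rho_{r^*}(z,w)\,E(w)K(z),\label{KE}\\
K(z)F(w)&=\rho_{r}(z,w)^{-1}F(w)K(z),\label{KF}\\
E(z)E(w)&=R_{r^*}(z,w)\,E(w)E(z),\label{EE}\\
F(z)F(w)&=R_{r}(z,w)^{-1}F(w)F(z),\label{FF}\\
[E(z),F(w)]&=\frac{\delta(q^{-k}z/w)H^+(q^{-k/2}z)
-\delta(q^{k}z/w)H^-(q^{-k/2}w)}{q-q^{-1}},\label{EF}
\end{align}
where
\begin{equation}\label{H}
H^\pm(z)=y^{-\frac k{2rr^*}}\,\frac{\xi(v;p^*)}{\xi(v;p)}\,
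K(y)K(vy)\Big|_{v=q^{-2}},\qquad y=q^{\pm(r-k/2)+1}z .
\end{equation}
\end{dfn}

\begin{rem}\label{rem:sense}
The relations have their usual meaning. Equations \eqref{KK}--\eqref{FF} and
\eqref{H} refer to analytically continued matrix elements. Equation \eqref{EF}
is an identity of series, in which one may put $z=q^{\pm k}w$ in a factor
multiplying $\delta(q^{\mp k}z/w)$, including its fractional powers.
Precisely, if the left side is $z^\lambda w^\mu$ times a series in integer
powers, each term on the right is brought to this form by a power of the
argument of its $\delta$-function. This is unambiguous because
$u\,\delta(u)=\delta(u)$.
\end{rem}

\subsection{The structure functions}
The functions $\rho_s$ and $R_s$ are related by
\begin{equation}\label{rhoR}
\rho_s(q^{\s s+1}z,w)\,\rho_s(q^{\s s-1}z,w)=R_s(z,w)\qquad(\s=\pm).
\end{equation}
Indeed, one theta function cancels on the left, leaving
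\[
q^{2\s}\Bigl(\frac zw\Bigr)^{\frac2s}
\frac{\Theta_{q^{2s}}(q^{(1-\s)s-2}x)}{\Theta_{q^{2s}}(q^{(1-\s)s+2}x)}.
\]
For $\s=+$ this is $R_s$. For $\s=-$ use $\Theta_t(ty)=-y^{-1}\Theta_t(y)$.

\section{Free Field Realization at Level $k$}

\subsection{Bosonization}
Let $a_{j,m}$ $(m\in\Z_{\ne0})$, $P_j$, $Q_j$ $(j=0,1,2)$ satisfy
\begin{align*}
[a_{0,m},a_{0,-m}]&=\frac{[2m][km]}{m}\,\frac{[rm]}{[r^*m]}, & [P_0,Q_0]&=-i,\\
[a_{1,m},a_{1,-m}]&=\frac{[2m][(k+2)m]}{m}, & [P_1,Q_1]&=2(k+2),\\
[a_{2,m},a_{2,-m}]&=-\frac{[2m][km]}{m}, & [P_2,Q_2]&=-2k,
\end{align*}
all other pairs commuting. The currents will act on the direct sum of the Fock
modules $\C[a_{j,-m}\ (m>0)]\,|l\rangle$, $l\in\C^3$, where
$P_j|l\rangle=l_j|l\rangle$ and $a_{j,m}|l\rangle=0$ for $m>0$.

Fix a square root $\nu$ of $2kr/r^*$. For $I=K,E,F$ define
\begin{gather*}
X_I(z)=f_I(0)\,\nu\,(iQ_0+P_0\log z)
+\sum_{m\ne0}\frac{f_I(m)}{[m]}\,a_{0,m}z^{-m},\\
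f_K(m)=-\frac{[m]^2}{[2m][rm]},\qquad f_E(m)=-\frac{[m]}{[km]},\qquad
f_F(m)=\frac{[m][r^*m]}{[km][rm]} .
\end{gather*}
Values at $m=0$ are limits, so $f_K(0)=-\frac1{2r}$, $f_E(0)=-\frac1k$ and
$f_F(0)=\frac{r^*}{kr}$. In the notation of \cite{Konno}, the fields
$X_K,X_E,X_F$ are $-\phi_0(1;2,r|z)$, $-\phi_0(k|z)$, $\phi_0'(k|z)$.
For the other two bosons put
\begin{align*}
\phi_2(z;D)&=-\frac1k(Q_2+P_2\log z)
+\sum_{m\ne0}\frac{q^{D|m|}}{[km]}\,a_{2,m}z^{-m},\\
\phi_j^{(\s)}(z;D)&=\frac{P_j}2\log q+(q-q^{-1})\sum_{m>0}\frac{[m]}{[2m]}\,
q^{Dm}a_{j,\s m}z^{-\s m}\qquad(j=1,2).
\end{align*}
A field $A$ linear in the generators splits as $A_<+A_>$, where $A_<$ contains
the $Q_j$ and $a_{j,-m}$, and $A_>$ contains the $P_j$ and $a_{j,m}$ $(m>0)$. As
usual $\no{e^A}=e^{A_<}e^{A_>}$. The $q$-parafermion currents of
\cite{Matsuo,Konno} are
\begin{gather*}
\Psi^\e(z)=\frac{-\e}{q-q^{-1}}
\Bigl(\no{e^{A^\e_+(z)}}-\no{e^{A^\e_-(z)}}\Bigr),\\
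A^\e_\s(z)=\e\,\phi_2\Bigl(z;\e\frac k2\Bigr)
-\s\,\phi_2^{(\s)}\Bigl(z;-\e\frac{k+2}2\Bigr)
+\e\s\,\phi_1^{(\s)}\Bigl(z;-\e\frac k2\Bigr).
\end{gather*}

\begin{thm}[{\cite[Theorem 4.1]{Konno}}]\label{thm}
The currents
\[
K(z)=\no{e^{X_K(z)}},\qquad E(z)=\Psi^-(z)\,\no{e^{X_E(z)}},\qquad
F(z)=\Psi^+(z)\,\no{e^{X_F(z)}}
\]
satisfy the relations \eqref{KK}--\eqref{EF} of $\Uqp$ at level $k$.
\end{thm}

\subsection{Contractions}
For $U=\no{e^A}$ and $V=\no{e^B}$ write $\no{UV}=\no{e^{A+B}}$. Since the
commutators of the generators are scalars,
\[
U(z)V(w)=\vev{U(z)V(w)}\,\no{U(z)V(w)},\qquad
\vev{U(z)V(w)}=\exp\,[A_>(z),B_<(w)].
\]
The normal ordered product does not depend on the order of its factors, and its
matrix elements are Laurent polynomials times powers of $z$ and $w$. The
contraction $\vev{U(z)V(w)}$ is a power of $z$ times a power series in $x$ with
non-zero constant term.

Suppose that the series for both orders converge near the origin and continue
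meromorphically to $\C$. Then $U(z)V(w)=S\cdot V(w)U(z)$, with the {\it exchange
factor}
\[
S=S\bigl(U(z),V(w)\bigr)=\vev{U(z)V(w)}\big/\vev{V(w)U(z)} .
\]
The commutator is bilinear, so contractions are multiplicative in each argument.
Hence
\begin{equation}\label{mult}
S(\no{UU'},V)=S(U,V)\,S(U',V),
\end{equation}
and if two of these three factors exist, so does the third.

\section{Proof of the Theorem}

\subsection{The parafermion currents}
For $m>0$ write $t=q^m$, $t^a=q^{am}$, and put
\[
\alpha_m=\frac{t^{k+1}+t^{-k-1}}{t+t^{-1}},\qquad
\beta_m=\frac{t^{k}-t^{-k}}{t+t^{-1}}.
\]
Clearing the denominator shows that
\begin{equation}\label{ab}
\alpha_m=t^{\e k}-\e\,t^{-\e}\beta_m\qquad\text{for both signs }\e .
\end{equation}
We define two fields by modifying half of the modes of $\phi_2$:
\begin{gather*}
b_\s(y)=-\frac1k(Q_2+P_2\log y)+\frac\s2P_1\log q
+\sum_{n\ne0}\frac{b_{\s,n}}{[kn]}\,y^{-n},\\
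b_{\s,\s m}=\alpha_m a_{2,\s m}+\beta_m a_{1,\s m},\qquad
b_{\s,-\s m}=a_{2,-\s m}\qquad(m>0).
\end{gather*}

\begin{lem}\label{lem:b}
We have $A^\e_\s(z)=\e\,b_\s(q^{\e\s k/2}z)$. Moreover, for $m>0$,
\begin{equation}\label{bb}
[b_{\s,m},b_{\tau,-m}]=-\frac{[2m][km]}m\,\gamma_m,\qquad
\gamma_m=\begin{cases}\alpha_m&(\tau=\s),\\ 1&(\tau=-\s).\end{cases}
\end{equation}
\end{lem}

\begin{proof}
In the first identity, the zero modes and the coefficients of $z^{\s m}$
$(m>0)$ agree by inspection. The coefficient of $z^{-\s m}$ in $A^\e_\s(z)$ is
\[
\frac{\e\s\,t^{-\e k/2}}{[km]}
\Bigl((t^{\e k}-\e\,t^{-\e}\beta_m)\,a_{2,\s m}+\beta_m\,a_{1,\s m}\Bigr),
\]
and the bracket is $b_{\s,\s m}$ by \eqref{ab}, as required.

Formula \eqref{bb} is immediate unless $(\s,\tau)=(+,-)$. In that case it says
$\alpha_m^2-\beta_m^2\,[(k+2)m]/[km]=1$, which is the identity
\[
(t^{k+1}+t^{-k-1})^2-(t^k-t^{-k})(t^{k+2}-t^{-k-2})=(t+t^{-1})^2.\qedhere
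\]
\end{proof}

The currents of Theorem \ref{thm} therefore read
\begin{gather}
E=\frac{E_+-E_-}{q-q^{-1}},\qquad F=-\frac{F_+-F_-}{q-q^{-1}},\label{sum}\\
E_\s(z)=\no{e^{X_E(z)-b_\s(q^{-\s k/2}z)}},\qquad
F_\s(z)=\no{e^{X_F(z)+b_\s(q^{\s k/2}z)}}.\label{terms}
\end{gather}

\subsection{The Cartan current}
The commutation relations of $a_{0,m}$, $P_0$, $Q_0$ give
\begin{equation}\label{XX}
\bigl\langle\no{e^{X_I(z)}}\ \no{e^{X_J(w)}}\bigr\rangle
=z^{h_{IJ}(0)}\exp\Bigl\{-\sum_{m>0}h_{IJ}(m)\frac{x^m}m\Bigr\},
\end{equation}
where $h_{IJ}=h_{JI}=f_If_J\,[2m][km][rm]/([m]^2[r^*m])$. In particular,
\[
h_{KE}=\frac{[m]}{[r^*m]},\quad h_{KF}=-\frac{[m]}{[rm]},\quad
h_{KK}=\frac{[m]^2[km]}{[2m][rm][r^*m]},\quad h_{EF}=-\frac{[2m]}{[km]}.
\]

\begin{lem}\label{lem:K}
Relation \eqref{KK} holds, and
\begin{gather}
S\bigl(K(z),E_\tau(w)\bigr)=\rho_{r^*}(z,w),\qquad
S\bigl(K(z),F_\tau(w)\bigr)=\rho_r(z,w)^{-1},\label{SK}\\
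H^\s(q^{\s k/2}w)=\no{K(q^{\s r+1}w)K(q^{\s r-1}w)}.\label{HKK}
\end{gather}
In particular, \eqref{KE} and \eqref{KF} hold.
\end{lem}

\begin{proof}
The current $K$ commutes with $b_\pm$, so its contractions are given by
\eqref{XX}. We use the expansion
$\log(x;t_1,\dots,t_l)_\infty=-\sum_{m>0}\frac{x^m}m\prod_i(1-t_i^m)^{-1}$.
For $h=[m]/[sm]=(t^{s-1}-t^{s+1})/(1-t^{2s})$, the right side of \eqref{XX} is
\begin{equation}\label{g}
g_s(z,w)=z^{1/s}\,\frac{(q^{s-1}x;q^{2s})_\infty}{(q^{s+1}x;q^{2s})_\infty}.
\end{equation}
As $g_s(z,w)/g_s(w,z)=\rho_s(z,w)$, this proves \eqref{SK}. The same expansion
gives
\[
\log\xi(x;q^{2s})=-\sum_{m>0}\frac{[m][(s-1)m]}{[2m][sm]}\,\frac{x^m}m .
\]
Since
$\frac{[(r-1)m]}{[rm]}-\frac{[(r^*-1)m]}{[r^*m]}=\frac{[m][km]}{[rm][r^*m]}$,
we obtain
\[
\vev{K(z)K(w)}=z^{\frac k{2rr^*}}\,\xi(x;p)/\xi(x;p^*).
\]
This proves \eqref{KK}. It also shows that the scalar factor in \eqref{H} is
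$\vev{K(y)K(vy)}^{-1}$, which gives \eqref{HKK}.
\end{proof}

\subsection{Fusion and the commutator}

\begin{lem}\label{lem:fusion}
For $\s=\pm$, the two sides of
\begin{equation}\label{fusion}
\no{E_\s(q^{\s k}w)F_\s(w)}=\no{K(q^{\s r+1}w)K(q^{\s r-1}w)}
\end{equation}
are normal ordered exponentials of the same field.
\end{lem}

\begin{proof}
By \eqref{terms} the fields $b_\s$ cancel on the left. It remains to see that
\[
X_E(q^{\s k}w)+X_F(w)=X_K(q^{\s r+1}w)+X_K(q^{\s r-1}w).
\]
For the coefficients of $a_{0,m}w^{-m}$, multiplied by $[km][rm]$, this is the
addition formula
\[
[(r-k)m]-q^{-\s km}[rm]=-q^{-\s rm}[km].
\]
For the zero modes it follows from $f_E(0)+f_F(0)=-1/r=2f_K(0)$ and
$kf_E(0)=-1=2rf_K(0)$.
\end{proof}

\begin{lem}\label{lem:EF}
For all $\s,\tau$ we have $S\bigl(E_\s(z),F_\tau(w)\bigr)=1$, and relation
\eqref{EF} holds.
\end{lem}

\begin{proof}
By \eqref{bb} and $[P_2,Q_2]=-2k$,
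\[
\bigl\langle\no{e^{\mp b_\s(y)}}\ \no{e^{\pm b_\tau(y')}}\bigr\rangle
=y^{2/k}\exp\Bigl\{-\sum_{m>0}\frac{[2m]}{[km]}\,\gamma_m\frac{(y'/y)^m}m\Bigr\}.
\]
Multiplying by \eqref{XX} with $h_{EF}=-[2m]/[km]$, we get
\begin{equation}\label{master}
\vev{E_\s(z)F_\tau(w)}=q^{-\s}\exp\Bigl\{\sum_{m>0}\frac{[2m]}{[km]}
\bigl(1-\gamma_mt^{(\s+\tau)k/2}\bigr)\frac{x^m}m\Bigr\}.
\end{equation}
In the same way, $\vev{F_\tau(w)E_\s(z)}$ is the right side of \eqref{master}
with $(\s,\tau,x)$ replaced by $(-\tau,-\s,x^{-1})$.

If $\tau=-\s$, the sum vanishes and both contractions equal $q^{-\s}$. If
$\tau=\s$, then \eqref{ab} with $\e=-\s$ and $\beta_m[2m]/[km]=t-t^{-1}$ give
\[
\frac{[2m]}{[km]}\bigl(1-\alpha_mt^{\s k}\bigr)=t^{\s k}-t^{\s(k+2)}.
\]
So, with $u=q^{\s k}x$,
\begin{equation}\label{rational}
\vev{E_\s(z)F_\s(w)}=\frac{q^{-\s}-q^{\s}u}{1-u},\qquad
\vev{F_\s(w)E_\s(z)}=\frac{q^{\s}-q^{-\s}u^{-1}}{1-u^{-1}}.
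\end{equation}
These are the expansions in $u$ and in $u^{-1}$ of the single function
$q^\s-(q^\s-q^{-\s})/(1-u)$. Thus $S=1$ in every case.

The difference of the two expansions is $-\s(q-q^{-1})\delta(u)$. Hence, by
\eqref{sum},
\[
[E(z),F(w)]=\frac1{q-q^{-1}}\sum_{\s=\pm}\s\,\delta(q^{-\s k}z/w)\,
\no{E_\s(z)F_\s(w)} .
\]
At $z=q^{\s k}w$ the last factor is $H^\s(q^{\s k/2}w)$, by \eqref{fusion} and
\eqref{HKK}. This is \eqref{EF}, read as in Remark \ref{rem:sense}.
\end{proof}

\subsection{The quadratic relations}
Only \eqref{EE} and \eqref{FF} remain. Substituting $q^{-\s k}z$ for $w$ in
\eqref{fusion} turns $r$ into $r^*$:
\[
\no{E_\s(z)F_\s(q^{-\s k}z)}=\no{K(q^{\s r^*+1}z)K(q^{\s r^*-1}z)}.
\]
Take the exchange factor of each side with $E_\tau(w)$, using \eqref{mult}. By
Lemma \ref{lem:EF}, $F_\s$ contributes $1$. So \eqref{SK} and \eqref{rhoR} give
\[
S\bigl(E_\s(z),E_\tau(w)\bigr)
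=\rho_{r^*}(q^{\s r^*+1}z,w)\,\rho_{r^*}(q^{\s r^*-1}z,w)=R_{r^*}(z,w).
\]
Next substitute $z$ for $w$ in \eqref{fusion}, and take the exchange factor with
$F_\tau(w)$. This time $E_\s$ contributes $1$, and
\[
S\bigl(F_\s(z),F_\tau(w)\bigr)
=\rho_{r}(q^{\s r+1}z,w)^{-1}\rho_{r}(q^{\s r-1}z,w)^{-1}=R_{r}(z,w)^{-1}.
\]
Neither factor depends on $\s$ or $\tau$, so the sums \eqref{sum} satisfy
\eqref{EE} and \eqref{FF}. Theorem \ref{thm} is proved. \qed

\section{Discussion}

The proof separates the roles of the parameters. The elliptic functions arise
only from the contractions of $K$, which involve one boson. The parafermions
are contracted only in \eqref{master}, which does not depend on $r$. The fusion
identity joins these two calculations. It also accounts for the passage from
$r$ to $r^*$: the same identity is read once from the position of $F$ and once
from the position of $E$, and the two positions differ by $q^{\pm k}$.

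The number $k+2$ in the commutator of $a_{1,m}$ is used once. It makes
$\alpha_ma_{2,\pm m}+\beta_ma_{1,\pm m}$ have the same commutator as
$a_{2,\pm m}$. We never divide by it, so the proof also covers the level
$k=-2$, which is excluded in \cite{Konno}.

We have not treated the vertex operators, the screening operators or the
conjectured resolutions of \cite{Konno}.

\appendix
\section{The Quadratic Relations as Formal Series}

In \cite{FKO} the quadratic relations are imposed on formal series, without
analytic continuation. This form follows if the argument of Section 4.4 is
applied to the contractions instead of their ratios. From \eqref{g} and the
proof of Lemma \ref{lem:EF} we have
\begin{gather*}
g_s(q^{\s s+1}z,w)\,g_s(q^{\s s-1}z,w)
=z^{2/s}(q^{2\s}-x)\frac{(q^{2s-2}x;q^{2s})_\infty}{(q^2x;q^{2s})_\infty},\\
\vev{F_\s(q^{-\s k}z)E_\tau(w)}=\frac{q^{2\s}-x}{q^\s-q^\tau x},\qquad
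\vev{E_\s(q^{\s k}z)F_\tau(w)}=\frac{q^{-2\s}-x}{q^{-\s}-q^{-\tau}x}.
\end{gather*}
Contracting \eqref{fusion} with $E_\tau(w)$ or $F_\tau(w)$ and dividing, we find
\begin{align*}
\vev{E_\s(z)E_\tau(w)}&=z^{\frac2{r^*}-1}\,(q^\s z-q^\tau w)\,
\frac{(p^*q^{-2}x;p^*)_\infty}{(q^2x;p^*)_\infty},\\
\vev{F_\s(z)F_\tau(w)}&=z^{-\frac2r-1}\,(q^{-\s}z-q^{-\tau}w)\,
\frac{(pq^{2}x;p)_\infty}{(q^{-2}x;p)_\infty}.
\end{align*}
The linear factors change sign under $(z,\s)\leftrightarrow(w,\tau)$. Hence the
formal series
\[
z^{1-\frac2{r^*}}\frac{(q^2x;p^*)_\infty}{(p^*q^{-2}x;p^*)_\infty}\,E(z)E(w),
\qquad
z^{1+\frac2r}\frac{(q^{-2}x;p)_\infty}{(pq^{2}x;p)_\infty}\,F(z)F(w)
\]
are antisymmetric in $z$ and $w$. Apart from the fractional powers, which the
currents of \cite{FKO} do not carry, these are the quadratic relations of
\cite[Definition 2.1]{FKO} for $\widehat{sl_2}$.

\begin{thebibliography}{99}

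\bibitem{LP} S.~Lukyanov and Ya.~Pugai,
Multi-point local height probabilities in the integrable RSOS model,
Nucl. Phys. B {\bf 473} (1996) 631--658.

\bibitem{Konno} H.~Konno,
An elliptic algebra $\Uqp$ and the fusion RSOS model,
Commun. Math. Phys. {\bf 195} (1998) 373--403. Numbering refers to the
preprint of September 1997.

\bibitem{DF} J.~Ding and B.~Feigin,
Quantized W-algebra of $sl(2,1)$ and quantum parafermions of
$U_q(\widehat{sl}(2))$,
J. Nonlinear Math. Phys. {\bf 7} (2000), no.~2; arXiv:math/9802076.

\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi,
Elliptic algebra $\Uqp$: Drinfeld currents and vertex operators,
Commun. Math. Phys. {\bf 199} (1999) 605--647; arXiv:math/9802002.

\bibitem{CD} W.-J.~Chang and X.-M.~Ding,
On the vertex operators of the elliptic quantum algebra $\Uqp_k$,
arXiv:0812.1140.

\bibitem{FKO} R.~M.~Farghly, H.~Konno and K.~Oshima,
Elliptic algebra $U_{q,p}(\widehat{\mathfrak g})$ and quantum $Z$-algebras,
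Algebr. Represent. Theory {\bf 18} (2015) 103--135; arXiv:1404.1738.

\bibitem{Matsuo} A.~Matsuo,
A $q$-deformation of Wakimoto modules, primary fields and screening operators,
Commun. Math. Phys. {\bf 160} (1994) 33--48; preprint version
arXiv:hep-th/9212040.

\bibitem{Shiraishi} J.~Shiraishi,
Free boson representation of $\Uq$,
Phys. Lett. A {\bf 171} (1992) 243--248.

\bibitem{BBF} M.~Bershtein, J.-E.~Bourgine and E.~Fursman,
Deformed W-algebras and chiralized cluster seeds: subregular W-algebras and
inverse quantum Hamiltonian reduction, arXiv:2606.30032, Sec.~3.3.

\bibitem{Bou} A.~H.~Bougourzi,
Uniqueness of the bosonization of the $U_q(su(2)_k)$ quantum current algebra,
arXiv:hep-th/9301087.

\end{thebibliography}
\end{document}
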